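# A short proof of Jacquet's local converse conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field. We give a short proof that an irreducible generic representation of $\mathrm{GL}_n(F)$ is determined by its gamma factors twisted by the irreducible generic representations of $\mathrm{GL}_{\lfloor n/2\rfloor}(F)$. The proof applies the local functional equation twice, with an average over a compact unipotent group in between. It treats all $n$ and all generic representations at once, and assumes nothing about central characters.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, let $\psi$ be a nontrivial additive character of $F$, and put $G_m=\mathrm{GL}_m(F)$. Representations are complex and smooth unless stated otherwise.

**Theorem.** *Let $n\ge2$ and $r=\lfloor n/2\rfloor$. Let $\pi_1,\pi_2$ be irreducible generic representations of $G_n$ such that*

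$$\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$$

*for every irreducible generic representation $\tau$ of $G_r$. Then $\pi_1\cong\pi_2$.*

Jacquet's conjecture assumes this equality in all ranks $1,\dots,r$. So the theorem contains both Conjecture 1 of [Chai] and its supercuspidal case, Conjecture 2.

### Previous results

Henniart [He] proved the converse theorem with twists of rank at most $n-1$. Chen [Chen] and Cogdell–Piatetski-Shapiro [CPS] lowered the bound to $n-2$. Nien [Ni] proved Jacquet's conjecture for cuspidal representations over finite fields. Jiang, Nien and Stevens [JNS] adapted Nien's argument to $F$, assuming the existence of "special pairs" of Whittaker functions. This approach settled the case of prime $n$ [ALSX].

I know of three proofs of the full conjecture.

* **Chai** [Chai] reduces to unitarizable supercuspidal representations. He then uses explicit computations with Howe vectors, a kernel formula for Bessel functions, and a separate argument for even $n$.
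* **Jacquet and Liu** [JL] give the most direct proof. They compare Whittaker functions on $n$ double cosets. Chen's work handles the first $\lfloor n/2\rfloor+1$ cosets, and an induction handles the rest. The inductive step uses functional equations with unipotent integrals on both sides. The remaining integral is then removed by a multi-stage Fourier inversion over root subgroups [JL, §4]. Equality of central characters is taken from [JNS, Corollary 2.7], which rests on stability of gamma factors.
* **Yan and Zhang** [YZ], in characteristic different from $2$, use a new family of Rankin–Selberg integrals, partial Bessel functions, and the reduction to supercuspidal representations.

### What is new

The contribution of this paper is the proof. Put $k=n-r-1$, so that $0\le k\le r$, and define

$$
\begin{aligned}
P&=\{g\in G_n:\ \text{the last row of } g \text{ is } (0,\dots,0,1)\},\\
Q&=\{g\in G_n:\ \text{the first column of } g \text{ is } {}^t(1,0,\dots,0)\},\\
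X&=\{g\in G_n:\ \text{the first column of } g \text{ ends with } k \text{ zeros}\},\\
Y&=\{g\in G_n:\ \text{the last row of } g \text{ begins with } k \text{ zeros}\}.
\end{aligned}
$$

We start with Whittaker functions of $\pi_1$ and $\pi_2$ that agree on $Q$, and propagate their agreement:

$$
Q\ \xrightarrow{\ \text{functional equation}\ }\ X\ \xrightarrow{\ \text{averaging}\ }\ Y\ \xrightarrow{\ \text{functional equation}\ }\ G_n .
$$

The new idea is to start from $Q$ rather than $P$, and to pass from $X$ to $Y$ by averaging. This works because every Bruhat cell in $Y$ that can support a Bessel function already lies in $X$. The resulting Lemma 2 is elementary and involves no representation theory. It replaces the special pairs of [JNS], and both the induction on double cosets and the Fourier inversion of [JL].

We use three classical facts, all of which are also used in [JL]. We do not need the reduction to supercuspidal representations, multiplicativity or stability of gamma factors, or injectivity of the restriction to $P$.

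Several ingredients are borrowed, although we prove them here. Lemma 1 is essentially [Chen, Proposition 3.1] together with its mirror image. The last arrow above is Step (3) in the proof of the main theorem of [JNS], which goes back to [Ni]. The root subgroup obstruction in Lemma 2 is that of Gelfand and Kazhdan [GK]. Removing Bruhat cells by averaging is a known technique in the theory of Bessel functions; see [Ba], [LM] and [CST].

## 2. Notation and three classical facts

Let $\mathcal O$ be the ring of integers of $F$, and let $q$ be the order of the residue field. Let $N_m\subset G_m$ be the upper triangular unipotent group, with its character $\psi(u)=\psi(\sum_i u_{i,i+1})$. Let $w_m$ be the antidiagonal permutation matrix, and let $E_{ij}$ be the matrix units. Write $G=G_n$ and $N=N_n$, and let $B\subset G$ be the upper triangular group.

A *Whittaker function* on a closed subgroup of $G_m$ containing $N_m$ is a function $W$ that is right invariant under some open subgroup and satisfies $W(ug)=\psi(u)W(g)$ for $u\in N_m$. We write $\mathcal W(\pi,\psi)$ for the Whittaker model of an irreducible generic representation $\pi$, and $\omega_\pi$ for its central character.

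The involution $g^\iota=w_n\,{}^tg^{-1}w_n$ exchanges $P$ and $Q$. It preserves $N$ and inverts the character $\psi$ of $N$.

**(K) Kirillov functions** ([GK]; [BZ, §5]). *Let $\pi$ be an irreducible generic representation of $G$. Every Whittaker function on $P$ with compact support modulo $N$ is the restriction of an element of $\mathcal W(\pi,\psi)$.*

Applying this to $\pi\circ\iota$ and $\psi^{-1}$ gives the same statement with $Q$ in place of $P$.

**(C) Completeness** ([JS, §3.2]). *Let $H$ be a Whittaker function on $G_r$ with compact support modulo $N_r$. Suppose that $\int_{N_r\backslash G_r}H(h)W'(h)\,dh=0$ for all irreducible generic $\tau$ and all $W'\in\mathcal W(\tau,\psi^{-1})$. Then $H=0$.*

The standard proof of (C) is recalled in the appendix.

**(FE) The functional equation** ([JPSS, §2.7]). Let $\pi$ and $\tau$ be irreducible generic representations of $G$ and $G_r$. For $W\in\mathcal W(\pi,\psi)$, $W'\in\mathcal W(\tau,\psi^{-1})$ and $0\le j\le k$, put

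$$
\Psi_j(s,W,W')=\int_{N_r\backslash G_r}\int_{M_{j\times r}(F)}
W\begin{pmatrix}h&&\\ x&I_j&\\ &&I_{n-r-j}\end{pmatrix}
W'(h)\,|\det h|^{s-\frac{n-r}2}\,dx\,dh .
$$

This depends only on the restriction of $W$ to $P$, because $n-r-j\ge1$. Put

$$
\beta=\begin{pmatrix}0&I_{n-r}\\ w_r&0\end{pmatrix},\qquad
W^*(g)=W(g^\iota\beta),\qquad
\widetilde{W'}(h)=W'(w_r\,{}^th^{-1}).
$$

Then $W^*\in\mathcal W(\tilde\pi,\psi^{-1})$, and $W'\mapsto\widetilde{W'}$ is a bijection onto $\mathcal W(\tilde\tau,\psi)$. Here $\tilde\pi$ and $\tilde\tau$ are the contragredients. In the usual notation, $W^*$ is the right translate of $\widetilde W$ by $\operatorname{diag}(I_r,w_{n-r})$.

*The integrals $\Psi_j$ converge absolutely for $\operatorname{Re}s\gg0$ and are rational functions of $q^{-s}$. They satisfy*

$$
\Psi_{k-j}(1-s,W^*,\widetilde{W'})=\omega_\tau(-1)^{n-1}\,\gamma(s,\pi\times\tau,\psi)\,\Psi_j(s,W,W'),\tag{1}
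$$

*where $\gamma(s,\pi\times\tau,\psi)$ is a nonzero rational function of $q^{-s}$.*

We use (1) only for $j=0$ and $j=k$.

## 3. What the functional equation gives

Let $\pi_1,\pi_2$ satisfy the hypothesis of the theorem, and put

$$\mathcal D=\mathcal W(\pi_1,\psi)+\mathcal W(\pi_2,\psi).$$

This space of Whittaker functions is stable under right translation.

**Lemma 1.** *Let $D\in\mathcal D$ and $g\in G$.*

*(a) If $D$ vanishes on $Pg$, then it vanishes on $N\beta Pg$.*

*(b) If $D$ vanishes on $Qg$, then it vanishes on $N\beta^{-1}Qg$.*

*Proof.* We first show that

$$
\Psi_0(s,D,W')=0\ \text{ for all }\tau\text{ and }W'\quad\Longrightarrow\quad D(1)=0.\tag{2}
$$

Define a Whittaker function $H$ on $G_r$ by $H(h)=D(\operatorname{diag}(h,I_{n-r}))$ if $|\det h|=1$, and $H(h)=0$ otherwise.

The support of $H$ is compact modulo $N_r$. Indeed, suppose $H(h)\neq0$. Write $h=u\operatorname{diag}(a_1,\dots,a_r)\kappa$ with $u\in N_r$ and $\kappa\in\mathrm{GL}_r(\mathcal O)$, and put $a_{r+1}=1$. The finitely many right translates of $D$ by $\mathrm{GL}_r(\mathcal O)$ are all fixed by the matrices $I+xE_{i,i+1}$ with $x$ in some neighbourhood of $0$. Hence $\psi(xa_i/a_{i+1})=1$ for all such $x$ and all $i\le r$. This bounds the $|a_i|$ from above, independently of $h$. Their product is $1$, so they are also bounded from below.

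For $\operatorname{Re}s\gg0$, splitting the integral according to $|\det h|$ expresses $\Psi_0(s,D,W')$ as a Laurent series in $q^{-s}$. Its constant term is $\int_{N_r\backslash G_r} HW'$. Under the hypothesis of (2), fact (C) therefore gives $H=0$, so $D(1)=0$. The same argument, with $\psi^{-1}$ in place of $\psi$, applies to $D^*$.

Since the gamma factors of $\pi_1$ and $\pi_2$ are equal, (1) holds for every $W\in\mathcal D$ by linearity.

Suppose $D$ vanishes on $P$. Then $\Psi_k(s,D,W')=0$, so (1) with $j=k$ gives $\Psi_0(1-s,D^*,\widetilde{W'})=0$ for all $\tau$ and $W'$. Hence $D(\beta)=D^*(1)=0$. Applying this to the translates $D(\,\cdot\,g')$ with $g'\in Pg$, and using left $N$-equivariance, proves (a).

Suppose $D$ vanishes on $Q\beta$. Then $D^*$ vanishes on $P$, so (1) with $j=0$ gives $\Psi_0(s,D,W')=0$ for all $\tau$ and $W'$. Hence $D(1)=0$. Applying this to the translates $D(\,\cdot\,\beta^{-1}g')$ with $g'\in Qg$ proves (b). ∎

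## 4. The averaging lemma

The compact open subgroups

$$U_m=\{u\in N:\ |u_{ij}|\le q^{m(j-i)}\text{ for } i<j\}\qquad(m\ge1)$$

increase with $m$ and exhaust $N$. For a Whittaker function $W$ on $G$, put

$$
A_mW(g)=\frac1{\operatorname{vol}(U_m)}\int_{U_m}W(gu)\,\psi(u)^{-1}\,du .
$$

The following properties are immediate.

* **(A1)** $A_mW$ is a finite linear combination of right translates of $W$, and $A_mW(1)=W(1)$.
* **(A2)** $A_mW(gu)=\psi(u)A_mW(g)$ for $u\in U_m$, and $A_{m'}A_m=A_{m'}$ for $m'\ge m$.
* **(A3)** If $W$ vanishes on a right $U_m$-stable set, then so does $A_mW$.

**Lemma 2.** *Let $D$ be any Whittaker function on $G$ that vanishes on $X$. Then $A_mD$ vanishes on $Y$ for all large $m$.*

*Proof.* The sets $X$ and $Y$ are closed and stable under $B$ on both sides. So they are unions of Bruhat cells $C=BwN$, where a permutation $w$ is identified with the matrix $\sum_j E_{w(j),j}$. The boundary $\partial C=\overline C\setminus C$ of a cell is a union of cells of smaller dimension. It suffices to prove the following claim.

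> Let $C=BwN$ lie in $Y$ but not in $X$. If a Whittaker function $D$ vanishes on $\partial C$, then $A_mD$ vanishes on $C$ for all large $m$.

Indeed, we then treat the finitely many cells of $Y\setminus X$ in order of increasing dimension, each time replacing $D$ by some $A_mD$. By (A3), this preserves the vanishing on $X$ and on the cells already treated. By (A2), the successive averages combine into one.

*The permutation $w$ has a jump.* Put $c=w(1)$ and $l=w^{-1}(n)$. Since $w\notin X$, we have $c>n-k$, so at most $k$ values of $w$ are $\ge c$. Since $w\in Y$, we have $l>k$. Hence $w(j)<c$ for some $j\le l$. Take the largest such $j$. Then $j<l$, because $w(l)=n$. So $w(j+1)\ge c$, and equality is impossible because $c=w(1)$. Thus

$$w(j)<c<w(j+1).$$

*Vanishing on $BwU_m$.* Choose $a\in F$ with $\psi(a)\ne1$, and put $u_0=I+aE_{j,j+1}$. Since $w(j+1)\ge w(j)+2$, the matrix

$$wu_0w^{-1}=I+aE_{w(j),w(j+1)}$$

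lies in $N$ and has zero superdiagonal. The same is true of its conjugates by $B$, so $\psi$ is trivial on all of them. If $m$ is so large that $u_0\in U_m$, then for every $b\in B$,

$$
\psi(a)\,A_mD(bw)=A_mD(bwu_0)=A_mD\big((bwu_0w^{-1}b^{-1})\,bw\big)=A_mD(bw).
$$

So $A_mD$ vanishes on $Bw$, and hence on $BwU_m$ by (A2).

*Vanishing on the rest of $C$.* Let $K$ be an open subgroup of $G$ under which $D$ is right invariant. Then $D$ vanishes on the open set $(\partial C)K$. The set

$$\Omega=\overline C\setminus(\partial C)K$$

is closed in $G$, left $B$-stable, and contained in $C$. Since $B\backslash G$ is compact, so is $B\backslash\Omega$. The sets $BwU_m$ are open in $C$, increase with $m$, and exhaust $C$. Hence $\Omega\subset BwU_m$ for large $m$. For such $m$, the function $D$ vanishes on the right $U_m$-stable set $C\setminus BwU_m$. By (A3), so does $A_mD$. ∎

## 5. Proof of the theorem

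By (K), there are $W_i\in\mathcal W(\pi_i,\psi)$ that agree on $Q$ and satisfy $W_1(1)=W_2(1)=1$. Put $D=W_1-W_2\in\mathcal D$.

**Step 1: from $Q$ to $X$.** By Lemma 1(b), $D$ vanishes on $N\beta^{-1}Q$. The first column of $\beta^{-1}$ is the $(r+1)$-st standard basis vector, so

$$N\beta^{-1}Q=\{g\in X:\ g_{r+1,1}=1\}.$$

This set contains $a^{-1}(I+aE_{r+1,1})$ for every $a\in F^\times$. For small $a$, the value of $W_i$ at this matrix is $\omega_{\pi_i}(a)^{-1}$. So the two central characters agree on all sufficiently small $a$. These elements generate $F^\times$, and therefore $\omega_{\pi_1}=\omega_{\pi_2}$.

It follows that $D$ vanishes on $\{g\in X: g_{r+1,1}\ne0\}$. This set is dense in $X$, so $D$ vanishes on $X$.

**Step 2: from $X$ to $Y$.** By Lemma 2, there is an $m$ such that $A_mD$ vanishes on $Y$. By (A1), we have $A_mW_i\in\mathcal W(\pi_i,\psi)$ and $A_mW_i(1)=1$.

**Step 3: from $Y$ to $G$.** Since $PY=Y$, Lemma 1(a) shows that $A_mD$ vanishes on $N\beta Y$. Row $n-r$ of $\beta g$ is the last row of $g$. So $\beta Y$ consists of the elements of $G$ whose row $n-r$ begins with $k$ zeros.

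Suppose that the lower left $r\times k$ block of $g\in G$ has rank $k$. We can then clear the first $k$ entries of row $n-r$ by adding a linear combination of the $r$ rows below it. This operation is left multiplication by an element of $N$, so $g\in N\beta Y$. Because $k\le r$, such $g$ are dense in $G$. Hence $A_mD=0$.

Thus $A_mW_1=A_mW_2$ is a nonzero element of both $\mathcal W(\pi_1,\psi)$ and $\mathcal W(\pi_2,\psi)$. These spaces are irreducible, so they are equal, and $\pi_1\cong\pi_2$. ∎

## Appendix: the standard proof of (C)

Let $S$ be the space of Whittaker functions on $G_r$ with compact support modulo $N_r$, and let $0\ne H\in S$. Write the unitary representation $L^2(N_r\backslash G_r,\psi)$ as a direct integral $\int^\oplus\sigma_z\,dz$ of irreducible unitary representations [Di, §§8.5, 18.7]. The smooth vectors $\sigma_z^\infty$ of each $\sigma_z$ form an irreducible admissible representation [Be].

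Choosing a representative for each member of a basis of $S$ gives linear maps $p_z:S\to\sigma_z$. Both $S$ and the Hecke algebra $C_c^\infty(G_r)$ have countable dimension. So almost every $p_z$ commutes with the Hecke algebra, and is therefore a $G_r$-map $S\to\sigma_z^\infty$. Since $H\neq0$, we can choose such a $z$ with $p_z(H)\ne0$.

Let $\tau$ be the contragredient of $\sigma_z^\infty$. Integration over $N_r\backslash G_r$ identifies the smooth dual of $S$ with the space of all $\psi^{-1}$-Whittaker functions on $G_r$ [BZ, §2]. The transpose of $p_z$ embeds $\tau$ in this space. So $\tau$ is generic, and $\mathcal W(\tau,\psi^{-1})$ does not annihilate $H$. ∎
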